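\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\poss}{poss}
\DeclareMathOperator{\half}{half}
\newcommand{\Can}{{}^{\omega}2}
\newcommand{\Sig}{\boldsymbol{\Sigma}^*}
\newcommand{\Pii}{\boldsymbol{\Pi}^*}
\newcommand{\SC}{\mathbf{S}}
\newcommand{\PC}{\mathbf{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
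\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[The Length of the $\omega_1$-Borel Hierarchy]{Ranked Forcing, Creatures and the Length of\\ the $\omega_1$-Borel Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the possible lengths of the $\omega_1$-Borel hierarchy on the Cantor space. For every ordinal $\alpha$ with $2\le\alpha\le\omega_2$ it is consistent that $2^{\aleph_0}=\aleph_2$ and this hierarchy has length exactly $\alpha$. For $\alpha\geq 3$ we transfer to the reals a hierarchy controlled by an uncountable variant of Miller's $\alpha$-forcing. For $\alpha=2$ we use creature forcing to construct a model in which the continuum hypothesis fails and every $\omega_1$-Borel set is a union of $\aleph_1$ compact sets. This answers a question of Brendle, Larson and Todor\v{c}evi\'c.
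\end{abstract}

\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 03E17, 54H05}
\keywords{$\omega_1$-Borel sets, Borel hierarchy, $\alpha$-forcing, creature forcing}

\maketitle

\section{Introduction}

Lebesgue's proof that the Borel hierarchy on the Cantor space $\Can$ has length $\omega_1$ is a diagonal argument, and it works because a Borel code is itself a real. If unions of $\omega_1$ sets are allowed, codes become subsets of $\omega_1$ and the argument is lost. Write $\Sig_\alpha$ and $\Pii_\alpha$ for the levels of the resulting \emph{$\omega_1$-Borel hierarchy}, and $\ord_{\omega_1}(\Can)$ for its \emph{length}, the least $\alpha$ with $\Sig_\alpha=\Pii_\alpha$. The bounds
\[
2\le \ord_{\omega_1}(\Can)\le\omega_2
\]
are immediate, and the continuum hypothesis gives the value $2$. Stepr\=ans \cite{Ste82} constructed a model with $2^{\aleph_0}=\aleph_{\omega_1}$ in which the length is $3$. Miller proved the following.

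\begin{theorem*}[\cite{Mil11}]
Under $\mathrm{MA}_{\omega_1}$ the $\omega_1$-Borel hierarchy has length $\omega_2$. In the Cohen model its length is at least $\omega_1$ and at most $\omega_1+1$.
\end{theorem*}

To our knowledge no other value was known to be possible. It was also open whether length $2$ implies the continuum hypothesis, a question going back to Brendle, Larson and Todor\v{c}evi\'c \cite{BLT08}; see \cite{Mil11,Mil16}.

Much more is known when the whole space is replaced by a fixed subspace. Miller's $\alpha$-forcing \cite{Mil79,Mil95} controls the length of the Borel hierarchy on a set of reals. Agostini, Chapman, Motto Ros and Pitton \cite{ACMP25} and Chapman \cite{Cha26} extended the method to uncountable $\kappa=\kappa^{<\kappa}$. In particular, Chapman forces the $\kappa$-Borel hierarchy on a ground model set $X\subseteq{}^\kappa\kappa$ of size ${>}\kappa$ to have any prescribed successor length between $2$ and $\kappa^+$, and his lower bounds also apply to $\lambda$-Borel definitions for $\lambda\geq\kappa$. On the whole Cantor space there is an additional difficulty: a forcing which simplifies old sets also adds new points.

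The goal of this article is to solve the problem for the whole space. The immediate bounds turn out to be the only ones, even if the size of the continuum is fixed.

\begin{theorem*}
Assume GCH and let $2\le\alpha\le\omega_2$. There is a cardinal preserving forcing extension in which
\[
2^{\aleph_0}=\aleph_2\quad\text{and}\quad\ord_{\omega_1}(\Can)=\alpha .
\]
\end{theorem*}

Sections 2 and 3 fix notation and collect elementary facts. Sections 4--6 treat $\alpha\ge3$. In Section 4 we use an iteration of length $\omega_1$, in the spirit of \cite{Ste82}, to index the reals by ordinals below $\omega_2$. The index of a real locates a name for it, and the name tells us which countable part of an $\omega_1$-Borel code decides membership. Upper bounds thereby become a problem about subsets of $\omega_2$.

Section 5 solves this problem by a variant of $\alpha$-forcing. The lower bound follows the rank arguments of \cite{Mil79,Cha26}, cast as a retagging argument in the style of Steel \cite{Ste78}. A new point is that sets of the same cardinality are coded at different levels without interfering with each other; this yields the limit lengths. Section 6 combines the two forcings. It also shows that the length in the Cohen model is exactly $\omega_1$.

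The case $\alpha=2$ requires a different construction, given in Section 7.

\begin{theorem*}
Assume CH. There is a cardinal preserving forcing extension in which $2^{\aleph_0}=\aleph_2$ and every $\omega_1$-Borel subset of $\Can$ is a union of $\aleph_1$ compact sets.
\end{theorem*}

Here we use creature forcing. Bigness, halving and rapid reading are techniques of Ros\l anowski and Shelah \cite{RS99} and Kellner and Shelah \cite{KS12}. The new feature of our forcing is that an early coordinate can generically choose a condition for countably many later coordinates. Every real is then trapped in one of $\aleph_1$ compact sets, and this set avoids any of the prescribed closed sets that the real itself is forced to avoid.

\section{Preliminaries and notation}

\subsection{Trees}
Trees are well-founded subtrees of ${}^{<\omega}\omega_1$. A \emph{successor} of a node always means an immediate successor, and a \emph{leaf} is a node without successors. We define trees recursively by placing copies of earlier trees above a new root.

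\subsection{Forcing}
Stronger conditions are smaller, and $\chi$ is a sufficiently large regular cardinal. If a c.c.c.\ forcing has underlying set $\omega_2$, a nice name for a real is regarded as a countable subset of $\omega\times\omega_2$. Every real codes a Borel set, with the convention that a real which is not a well-founded code denotes $\emptyset$. We use the following standard facts.

\begin{fact}\label{f:standard}
\begin{enumerate}
\item (Easton's lemma, see \cite{Jec03}.) A c.c.c.\ forcing remains c.c.c.\ in every $\sigma$-closed forcing extension.
\item (Almost disjoint coding, see \cite{MS70}.) If $A\subseteq R\subseteq\Can$, there is a $\sigma$-centered forcing of size at most $|R|+\aleph_0$ which adds a Borel set $D$ with $D\cap R=A$.
\end{enumerate}
\end{fact}

\section{$\omega_1$-Borel sets}

\subsection{Order}
Let $\Sig_1$ be the class of open subsets of $\Can$, and let $\Pii_\alpha$ consist of the complements of $\Sig_\alpha$ sets. For $\alpha>1$, let $\Sig_\alpha$ consist of the unions of at most $\omega_1$ sets from $\bigcup_{1\le\beta<\alpha}\Pii_\beta$. If $\Sig_\alpha=\Pii_\alpha$, this class contains all $\omega_1$-Borel sets.

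It is convenient to have a second hierarchy that starts with the Borel sets. Let $\PC_0$ be the class of Borel sets. For $\rho\ge1$, let $\SC_\rho$ consist of the unions of at most $\omega_1$ sets from $\bigcup_{\rho'<\rho}\PC_{\rho'}$, and let $\PC_\rho$ be the dual class. These classes increase with $\rho$ and are closed under finite intersections.

\begin{fact}\label{f:shift}
If the dominating number $\mathfrak d$ is $\omega_1$, then $\SC_\rho=\Sig_{1+\rho}$ for all $\rho\ge1$.
\end{fact}
\begin{proof}
A nonempty Borel set is a continuous image of ${}^\omega\omega$, hence a union of $\mathfrak d$ compact sets. So $\SC_1=\Sig_2$, and the rest follows by induction.
\end{proof}

\subsection{Coding $\omega_1$-Borel sets}
Let $U_0$ be the tree with one node. For $0<\rho<\omega_2$, let $U_\rho$ consist of a root followed by $\omega_1$ copies of $U_{\rho'}$ for each $\rho'<\rho$. The root of a copy of $U_\beta$ has \emph{rank} $\beta$.

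A \emph{$\rho$-code} assigns a Borel set $F_s$ to every leaf $s$ of $U_\rho$. We put $B_s=F_s$ for leaves, and otherwise
\[
B_s=\bigcap\{\Can\setminus B_{s'}: s'\text{ is a successor of }s\}.
\]
By induction, padding with empty sets, $\PC_\rho$ is exactly the class of sets $B_\emptyset$ given by $\rho$-codes.

An \emph{approximation at $s$} is a countable subtree $U$ of the cone above $s$, rooted at $s$, in which every non-leaf of $U_\rho$ retains a successor. Performing the same recursion inside $U$ gives a Borel set $B^U_s$. The next lemma is a forcing version of Kueker's countable approximations \cite{Kue77}.

\begin{lemma}\label{l:approx}
Given a c.c.c.\ forcing, a name for a $\rho$-code, a name $\dot y$ for a real and a node $s$, there is an approximation $U$ at $s$ such that $\forces\dot y\in\dot B_s\Leftrightarrow\dot y\in\dot B^U_s$.
\end{lemma}
\begin{proof}
At a non-leaf $s_1$, the Boolean value of $\dot y\notin\dot B_{s_1}$ is the supremum of the values of $\dot y\in\dot B_{s'}$ over the successors $s'$ of $s_1$. A countable nonempty set of successors has the same supremum. Close $\{s\}$ under a choice of such sets and argue by induction on the resulting tree.
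\end{proof}

\section{Indexing the reals}

In Sections 4 and 5 the ground model $V$ satisfies GCH. Let $\bL$ be the forcing of countable partial functions from $\omega_2\times\omega_1$ to $2$. It adds a sequence $z=\langle z_i:i<\omega_2\rangle$ of subsets of $\omega_1$. We call the ordinals $i<\omega_2$ \emph{points}, and $z_i$ the \emph{label} of $i$. Put
\[
E_\zeta=\{i<\omega_2:\zeta\in z_i\}\qquad(\zeta<\omega_1).
\]
In any extension of $V[z]$, let $\Pi_0(E)=\{E_\zeta:\zeta<\omega_1\}$. For $\rho\ge1$, let $\Sigma_\rho(E)$ consist of the unions of at most $\omega_1$ sets from $\bigcup_{\rho'<\rho}\Pi_{\rho'}(E)$, and let $\Pi_\rho(E)$ consist of their complements in $\omega_2$.

\begin{definition}
In $V[z]$ we fix a finite support iteration $\langle\bQ_\xi:\xi\le\omega_1\rangle$ and names $\dot y_{\xi,i}$ for $\xi<\omega_1$, $i<\omega_2$, as follows.
\begin{itemize}
\item $\bQ_1$ adds $\omega_2$ Cohen reals $x_i$, and $\dot y_{0,i}=\dot x_i$.
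\item For $\xi\ge1$, the sequence $\langle\dot y_{\xi,i}:i<\omega_2\rangle$ lists all nice $\bQ_\xi$-names for reals.
\item We write $R_\xi=\{y_{\xi,i}:i<\omega_2\}$. For $y\in R_\xi$, let $\ind_\xi(y)$ be the least $i$ with $y=y_{\xi,i}$.
\item The iterand at stage $\eta\ge1$ is the finite support product of Hechler forcing and countably many forcings from Fact~\ref{f:standard}(2). The latter add Borel sets whose traces on $R_\eta$ are the sets $R_\xi$ and $\ind_\xi^{-1}[E_\zeta]$ for $\xi,\zeta\le\eta$.
\end{itemize}
Let $\bQ$ be a copy, with underlying set $\omega_2$, of a dense subset of $\bQ_{\omega_1}$ of size $\omega_2$.
\end{definition}

\begin{proposition}\label{p:transfer}
Let $W$ be a cardinal preserving $\sigma$-closed forcing extension of $V[z]$, and let $G$ be $\bQ$-generic over $W$. The following hold in $W[G]$.
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_2$ and $\mathfrak d=\omega_1$.
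\item If $A\in\Pi_\rho(E)$ with $\rho\ge1$, then $\ind_\xi^{-1}[A]\in\PC_\rho$. If $A\in\Sigma_\rho(E)$ with $\rho\geq2$, then $\ind_\xi^{-1}[A]\in\SC_\rho$.
\item If $\sigma\ge2$ and $W$ satisfies that every subset of $\omega_2$ is in $\Sigma_\sigma(E)$, then every $\omega_1$-Borel set is in $\SC_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The forcing $\bQ$ is c.c.c.\ in $W$, so it has the same nice names for reals in $W$ and in $V[z]$. Hence $\Can=\bigcup_{\xi<\omega_1}R_\xi$ in $W[G]$. This gives (1), with the Hechler reals witnessing $\mathfrak d=\omega_1$.

It also shows that $R_\xi$ is the intersection, over $\eta>\xi$, of the Borel sets added for it at stage $\eta$. Thus $R_\xi\in\PC_1\subseteq\SC_2$. By induction on $\rho$, the preimage under $\ind_\xi$ of a set in $\Pi_\rho(E)$ or $\Sigma_\rho(E)$ is the trace on $R_\xi$ of a set in $\PC_\rho$ or $\SC_\rho$, respectively. This proves (2).

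For (3), let $B=B_\emptyset$ be given by a $\rho$-code, and fix in $W$ a name for that code. For each $\xi$ and $i$, apply Lemma~\ref{l:approx} in $W$ to $\dot y_{\xi,i}$ to get an approximation $U(\xi,i)$ at the root. As CH holds in $W$, there are only $\omega_1$ approximations. The sets $A_{\xi,U}=\{i:U(\xi,i)=U\}$ belong to $W$, and
\[
B=\bigcup_{\xi,U}\bigl(\ind_\xi^{-1}[A_{\xi,U}]\cap B_\emptyset^U\bigr).
\]
By (2), this set is in $\SC_\sigma$.
\end{proof}

\section{Forcing with truth assignments}

For $1\le\rho<\omega_2$ we define trees $T_\rho$. The tree $T_1$ has one node, and $T_{\rho+1}$ consists of a root followed by $\omega_1$ copies of $T_\rho$. For limit $\rho$, fix a strictly increasing cofinal sequence $\langle\rho_k:k<\cf(\rho)\rangle$ of nonzero ordinals, and let the root be followed by one copy of each $T_{\rho_k+2}$.

The root of a copy of $T_\beta$ has \emph{rank} $\beta$; in particular, leaves of these trees have rank $1$. A node is \emph{thin} if its rank is a limit of countable cofinality. Every other non-leaf has $\omega_1$ successors.

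\begin{definition}
An \emph{assignment} on $T_\rho$ is a function $\tau$ from a nonempty countable subtree of $T_\rho$ to $2$ such that
\begin{enumerate}[label=\alph*)]
\item a node of value $1$ has no successor of value $1$;
\item a thin node of value $0$ has a successor of value $1$.
\end{enumerate}
Let $\tau[\beta]$ be the restriction of $\tau$ to nodes of rank at most $\beta$. We call $\tau$ \emph{$\beta$-full} if, for every $t\in\dom\tau$ of limit rank greater than $\beta$, all successors of $t$ of rank at most $\beta$ are in $\dom\tau$.
\end{definition}

A new successor of a node in $\dom\tau$ can always be added: give it value $0$ and, if it is thin, give one of its successors value $1$. No leaf receives value $1$ in this process. A node of limit rank greater than $\beta$ has only countably many successors of rank at most $\beta$, so every assignment extends in this way to a $\beta$-full one.

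\begin{lemma}[Retagging]\label{l:retag}
Let $\beta'<\beta$, and let $\tau,\tau'$ be assignments on the same tree such that $\tau$ is $\beta$-full and $\tau[\beta]\subseteq\tau'$. Then there is an assignment $\tau''\supseteq\tau\cup\tau'[\beta']$ such that every leaf of value $1$ in $\tau''$ has value $1$ in $\tau'$.
\end{lemma}

\begin{proof}
On $\dom\tau$ we use $\tau$. The set $\dom\tau'\setminus\dom\tau$ splits into cones, each with a least node $t_0$ whose predecessor $t$ is in $\dom\tau$. We copy $\tau'$ on such a cone unless $\tau(t)=\tau'(t_0)=1$.

In the exceptional case $\tau'(t)=0\ne\tau(t)$, so the rank of $t$ exceeds $\beta$. If that rank is a successor, $t_0$ has rank at least $\beta$. If it is a limit, the same follows from fullness. Copy $\tau'$ on the cone, but change the value of $t_0$ to $0$. If $t_0$ is thin, also choose a successor $t_1$ of $t_0$ of rank greater than $\beta'+1$, give it value $1$, and give value $0$ to those of its successors that lie in $\dom\tau'$. These have successor rank, so they are not thin.

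The result satisfies a) and b), and only nodes of rank greater than $\beta'$ were changed. The nodes $t_1$ are not leaves, and $\tau$ agrees with $\tau'$ on the leaves in $\dom\tau$ because $\beta\ge1$.
\end{proof}

\begin{definition}
Work in a $\sigma$-closed extension of $V[z]$. For $A\subseteq\omega_2$ and $1\le\rho<\omega_2$, the forcing $\bA_{\rho+1}(A)$ consists of the pairs $(a,\langle\tau_i:i\in D\rangle)$ such that
\begin{enumerate}[label=\alph*)]
\item $a$ is a countable partial function from $\{\text{leaves of }T_{\rho+1}\}\times\omega_1$ to $2$;
\item $D\subseteq\omega_2$ is countable, and each $\tau_i$ is an assignment on $T_{\rho+1}$;
\item $\tau_i(\emptyset)=1$ if and only if $i\in A$;
\item if $t$ is a leaf, $\tau_i(t)=1$ and $a(t,\zeta)=1$, then $\zeta\notin z_i$.
\end{enumerate}
The order is extension in every component.
\end{definition}

\begin{lemma}\label{l:code}
$\bA_{\rho+1}(A)$ is $\sigma$-closed and forces $A\in\Pi_{\rho+1}(E)$.
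\end{lemma}

\begin{proof}
The union of a countable decreasing sequence is a condition. By density, the generic filter gives a total function $a$ and a total function $\tau_i$ for every point $i$.

A non-leaf of value $0$ generically has a successor of value $1$. For thin nodes this is required by the definition. For other nodes we can use a successor not yet mentioned in the condition.

Suppose a condition gives value $0$ to a leaf $t$ at the point $i$. By genericity of the labels, uncountably many $\zeta\in z_i$ lie outside $z_{i'}$ for all $i'\in D\setminus\{i\}$. For one of them we can put $a(t,\zeta)=1$.

Let $G_t=\{i:\tau_i(t)=1\}$. We have shown that $G_t=\omega_2\setminus\bigcup\{E_\zeta:a(t,\zeta)=1\}$ for leaves, and that otherwise $G_t$ is the complement of the union of the $G_{t'}$ over the successors $t'$ of $t$. Hence $A=G_\emptyset\in\Pi_{\rho+1}(E)$.
\end{proof}

\subsection{Regularity and iterability}

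Fix $\sigma$ with $2\le\sigma\le\omega_2$. If $\sigma$ is a successor, let $\Lambda=\{0\}$ and $\sigma_0=\sigma$. Otherwise let $\Lambda=\cf(\sigma)$, and let $\langle\sigma_e:e\in\Lambda\rangle$ be a cofinal sequence in $\sigma$ of successor ordinals ${\ge}2$.

Call $\mu<\omega_2$ \emph{reflecting} if $\mu=M\cap\omega_2$ for some $M\prec H(\chi)$ of size $\omega_1$ which includes $\omega_1$, is closed under countable sequences, and contains $\bL$ and the $\bL$-names for $\bQ$ and $\langle\dot x_i:i<\omega_2\rangle$. By CH there are unboundedly many such ordinals. Fix a continuous increasing sequence $\langle\mu_\eta:\eta<\omega_2\rangle$ with $\mu_0=0$ and every $\mu_{\eta+1}$ reflecting. Partition $\omega_2$ into stationary sets $\Gamma_e$, $e\in\Lambda$, and put
\[
Z_e=\bigcup_{\eta\in\Gamma_e}[\mu_\eta,\mu_{\eta+1}).
\]

\begin{definition}
Let $\bH=\bH_{\omega_3}$ be the following countable support iteration.
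\begin{itemize}
\item Coordinate $0$ is $\bL$.
\item Coordinate $1$ adds a function $h:\omega_2\to2$ by countable conditions.
\item Coordinate $\gamma\ge2$ is $\bA_{\sigma_{e(\gamma)}}(\dot A_\gamma)$, where $e(\gamma)\in\Lambda$ and $\dot A_\gamma$ is an $\bH_\gamma$-name for a subset of $Z_{e(\gamma)}$.
\end{itemize}
By bookkeeping, we arrange that for every $e$ each subset of $Z_e$ in the final model is some $A_\gamma$ with $e(\gamma)=e$.
\end{definition}

A condition is \emph{flat} if all its coordinates are canonical names for ground model objects. Its \emph{entries} are its individual label bits, bits of $h$, values $a(t,\zeta)$ and values $\tau_i(t)$, each tagged by its coordinate. For flat conditions, $r\le p$ holds exactly when $r$ contains every entry of $p$. The union of a countable decreasing sequence of flat conditions is a flat condition. Flat conditions are dense: decide one coordinate at a time, arranging in $\omega$ steps to return infinitely often to each coordinate that appears, and take the union.

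\begin{lemma}\label{l:H}
$\bH$ is $\sigma$-closed and has the $\omega_2$-c.c. In $V[H]$, every subset of $Z_e$ is in $\Pi_{\sigma_e}(E)$. If $\sigma<\omega_2$, every subset of $\omega_2$ is in $\Sigma_\sigma(E)$.
\end{lemma}

\begin{proof}
Closure is clear. Given $\omega_2$ flat conditions, use CH and the $\Delta$-system lemma, for supports and for the sets of points mentioned, to find two which have the same $a$-parts at common coordinates and the same entries at common coordinates and common points. By induction on the coordinate, their union is a condition. The same argument applies to each $\bH_\gamma$. Together with GCH, this justifies the bookkeeping.

The second assertion follows from Lemma~\ref{l:code}. For the third, take complements if $\sigma$ is a successor, and write $A=\bigcup_{e\in\Lambda}(A\cap Z_e)$ if $\sigma$ is a limit.
\end{proof}

\subsection{Preserving the generic set}

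\begin{theorem}\label{t:lower}
Let $m\in\Lambda$ and $\sigma_m=\rho+1$. If $H$ is $\bH$-generic and $G$ is $\bQ$-generic over $V[H]$, then
\[
B^*=\{x_i:i\in Z_m,\ h(i)=0\}
\]
is $\omega_1$-Borel but not in $\PC_\rho$.
\end{theorem}

The set is $\omega_1$-Borel by Lemma~\ref{l:H} and Proposition~\ref{p:transfer}(2). The rest of this subsection proves the lower bound.

Call a flat condition \emph{tight} if, at each coordinate $\gamma\geq 2$, it has the entry $a(t,\zeta)=0$ whenever $t$ is a leaf and, for some $i$, it has the entry $\tau_i(t)=1$ and the label bit $\zeta\in z_i$. A flat condition can be made tight by adding these zeros.

Suppose that a tight $p_0\in\bH$ and some $q_0\in\bQ$ force $B^*=B_\emptyset$ for a $\rho$-code. We may take the leaves of the code to be given by nice $\bQ$-names $\dot F_s$, which are in turn given by $\bH$-names. Choose $N\prec H(\chi)$ of size $\omega_1$, containing all these objects, such that
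\[
\delta:=N\cap\omega_2\in\Gamma_m\quad\text{and}\quad\mu_\delta=\delta .
\]
Let $\mu=\mu_{\delta+1}$, and let $M$ witness that $\mu$ is reflecting. Then $[\delta,\mu)\subseteq Z_m$. By the $\omega_2$-c.c., every antichain of $\bH$ that belongs to $N$ is a subset of $N$, and likewise for $\bL$ and $M$. In particular, each $\dot F_s$ is forced to be an element of $N$.

For $s\in U_\rho$ and $q<\mu$, let $\Phi(s,q)$ be the following statement about $V[H]$:
\[
q\forces_{\bQ}\dot x_\delta\in\dot B_s .
\]
Since $q_0<\delta$, we have
\begin{equation}\label{e:switch}
p_0\forces\Phi(\emptyset,q_0)\Leftrightarrow h(\delta)=0 .
\end{equation}

\begin{lemma}\label{l:Phi}
If $s$ is not a leaf, then $\Phi(s,q)$ fails if and only if there are a successor $s'$ of $s$ and $q'<\mu$ such that $q'\le_{\bQ}q$ and $\Phi(s',q')$.

If $s$ is a leaf, every condition has a flat extension containing some $u\in\bH\cap N$ and $u'\in\bL\cap M$ whose entries together decide $\Phi(s,q)$.
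\end{lemma}

\begin{proof}
By absoluteness of Borel membership, the statement that a condition of $\bQ$ forces a real into a Borel set, both given by names in $V[z]$, has the same truth value in $V[z]$ and $V[H]$.

For a leaf, first use an antichain in $N$ to decide $\dot F_s$. Its value is a countable subset of $\omega\times\delta$, so it lies in $M$. Now $\Phi(s,q)$ is a statement about $V[z]$ with parameters in $M$, and is decided by an antichain of $\bL$ in $M$.

For a non-leaf, $\Phi(s,q)$ fails exactly when some $q'\le_\bQ q$ forces $\dot x_\delta\in\dot B_{s'}$ for a successor $s'$. By Lemma~\ref{l:approx}, applied in $V[H]$, we may replace $\dot B_{s'}$ by a countable approximation. This approximation and the names at its leaves form a countable object of $V$ built from elements of $M$, so they belong to $M$. Since $M[z]\prec H(\chi)[z]$ and $M[z]\cap\omega_2=\mu$, we can choose $q'<\mu$.
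\end{proof}

Call a pair $(\gamma,i)$ \emph{free} if $\gamma\in N$, $\gamma\ge2$, $e(\gamma)=m$ and $\delta\le i<\mu$.

\begin{definition}
For a flat $p$ and $\beta\le\rho$, the \emph{fragment} $p[\beta]$ consists of the following entries of $p$:
\begin{itemize}
\item the label bits of points below $\mu$, and the bits of $h$ below $\delta$;
\item at each coordinate $\gamma\in N$ with $\gamma\ge2$, the whole $a$-part and the assignments $\tau_i$ for $i<\mu$, except that only $\tau_i[\beta]$ is kept when $(\gamma,i)$ is free.
\end{itemize}
A fragment \emph{forces} a statement if every flat condition containing it does.

We call $p$ \emph{settled} if, whenever $\gamma\in N$, $\gamma\geq2$ and $i<\delta$ occurs in $p(\gamma)$, the condition $p$ contains a flat $u\in\bH_\gamma\cap N$ deciding $i\in\dot A_\gamma$. We call $p$ \emph{$\beta$-ready} if it is settled and tight and its assignments at free pairs are $\beta$-full.
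\end{definition}

If $p$ contains a flat condition from $N$ or a condition from $\bL\cap M$, then so does $p[0]$. The $\beta$-ready conditions are dense. Indeed, a flat condition gives rise to countably many requirements, each of which can be met by an extension; for settledness, use a maximal antichain in $N$. We meet all of them in $\omega$ steps and take the union.

\begin{lemma}\label{l:amalg}
Let $\beta'<\beta\le\rho$. If $p$ is $\beta$-ready and $r$ is a settled condition containing $p[\beta]$, then some flat extension of $p$ contains $r[\beta']$.
\end{lemma}

\begin{proof}
We define a condition $w$, not necessarily flat. At coordinates outside $N$ it agrees with $p$. At coordinates $0$ and $1$ we add to $p$ the corresponding entries of $r[\beta']$. Moreover, if $i\ge\mu$ occurs in $p$ and $\zeta$ occurs in an $a$-part of $r$, we add the label bit $\zeta\notin z_i$ unless $p$ already specifies this bit.

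At a coordinate $\gamma\in N$, $\gamma\geq2$, the $a$-part of $w$ is that of $r$, which includes that of $p$. The assignments are chosen as follows.
\begin{itemize}
\item For $i\ge\mu$, use the assignment of $p$, if there is one.
\item For $i<\mu$ with $(\gamma,i)$ not free, use the assignment of $r$, if there is one. It extends any assignment that $p$ has for $i$.
\item If $(\gamma,i)$ is free and $i$ does not occur in $r(\gamma)$, use the assignment of $p$, if there is one. Its domain contains no leaves, since these would appear in $p[\beta]$.
\item If $(\gamma,i)$ is free and $i$ occurs in $r(\gamma)$, apply Lemma~\ref{l:retag} to the assignment $\tau$ of $p$ and the assignment $\tau'$ of $r$. If $p$ has none, let $\tau$ be a name for the assignment defined only at the root, with the value dictated by $\dot A_\gamma$. The lemma still applies, because the root has successor rank $\rho+1>\beta$.
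\end{itemize}

We show by induction that $w\res\gamma$ is a condition forcing $w(\gamma)$ to be a condition. It extends $p\res\gamma$ and forces the entries of $r[\beta']$ below $\gamma$. Root values inherited from $p$ are therefore correct, and the newly named ones are correct by definition. Root values inherited from $r$ at points $i<\delta$ are correct because $r$ is settled. At the remaining non-free pairs we have $i\in Z_m$ and $e(\gamma)\neq m$, so the root value is $0$, as required.

It remains to check clause d) in the definition of the iterand. Suppose $w(\gamma)$ can give a leaf $t$ value $1$ at $i$, and has $a(t,\zeta)=1$. If $i<\mu$, both entries occur in $r$. Hence $r$ has the label bit $\zeta\notin z_i$, and so does $w$. If $i\ge\mu$, then $p$ cannot have the bit $\zeta\in z_i$, since tightness would put $a(t,\zeta)=0$ in $p$ and hence in $r$. So again $w$ has the bit $\zeta\notin z_i$.

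Any flat extension of $w$ is as desired.
\end{proof}

\begin{lemma}\label{l:rank}
Suppose $s\in U_\rho$ has rank $\beta\ge1$, $q<\mu$, and a $\beta$-ready $p$ forces $\Phi(s,q)$. Then $p[\beta]$ forces $\Phi(s,q)$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. If the conclusion fails, Lemma~\ref{l:Phi} gives a flat $r$ containing $p[\beta]$, a successor $s'$ of $s$ of rank $\beta'<\beta$, and $q'<\mu$, such that $r$ forces $q'\le_\bQ q$ and $\Phi(s',q')$. Extend $r$ so that it contains a condition from $\bL\cap M$ forcing $q'\le_\bQ q$. If $\beta'=0$, also include conditions as in the second part of Lemma~\ref{l:Phi}. Finally, make $r$ $\beta'$-ready.

By these choices and the inductive hypothesis, $r[\beta']$ forces both $q'\le_\bQ q$ and $\Phi(s',q')$. By Lemma~\ref{l:amalg}, an extension of $p$ contains $r[\beta']$. It forces that $\Phi(s,q)$ fails, a contradiction.
\end{proof}

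\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $p$ be $p_0$ together with the bit $h(\delta)=0$. As $p_0\in N$ is tight, $p$ is $\rho$-ready and $p[\rho]=p_0$. By \eqref{e:switch} and Lemma~\ref{l:rank}, $p_0$ forces $\Phi(\emptyset,q_0)$. But $p_0$ can also be extended by the bit $h(\delta)=1$, contradicting \eqref{e:switch}.
\end{proof}

\section{Lengths greater than two}

\begin{theorem}\label{t:big}
Assume GCH and let $3\le\alpha\le\omega_2$. There is a cardinal preserving forcing extension in which $2^{\aleph_0}=\aleph_2$ and $\ord_{\omega_1}(\Can)=\alpha$.
\end{theorem}

\begin{proof}
Write $\alpha=1+\sigma$ with $2\le\sigma\le\omega_2$, and force with the corresponding $\bH$ followed by $\bQ$. Cardinals are preserved. By Proposition~\ref{p:transfer}(1) and Fact~\ref{f:shift}, we have $2^{\aleph_0}=\aleph_2$ and $\SC_\rho=\Sig_{1+\rho}$ for $\rho\geq1$.

Every $\omega_1$-Borel set is in $\SC_\sigma$. This is trivial for $\sigma=\omega_2$, and otherwise follows from Lemma~\ref{l:H} and Proposition~\ref{p:transfer}(3). If $1\le\rho<\sigma$, choose $m$ with $\sigma_m>\rho$. Theorem~\ref{t:lower} then gives an $\omega_1$-Borel set outside $\PC_\rho$. Hence the length is $1+\sigma$.
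\end{proof}

We also close the gap in Miller's computation for the Cohen model.

\begin{proposition}
After adding $\omega_2$ Cohen reals to a model of GCH, $\ord_{\omega_1}(\Can)=\omega_1$.
\end{proposition}

\begin{proof}
The lower bound is Miller's theorem quoted in the introduction. Let $B$ be $\omega_1$-Borel. It has a code in an intermediate model $W$ generated by $\omega_1$ of the Cohen reals, and $W$ satisfies CH. For every real $y\notin W$, the model $W[y]$ is an extension of $W$ by a single Cohen real $c$, and there are Borel functions $f,g$ coded in $W$ with $y=f(c)$ and $c=g(y)$.

Therefore $B$ is the union of $B\cap W$ and the sets
\[
\{y: g(y)\text{ is Cohen over }W,\ g(y)\supseteq t,\ f(g(y))=y\},
\]
where $f,g$ are Borel functions coded in $W$ and $t\in{}^{<\omega}2$ forces $f(\dot c)\in B$ over $W$. There are $\omega_1$ such sets. Each is an intersection of $\omega_1$ Borel sets of bounded rank, so it is $\Pii_\beta$ for a countable $\beta$. Thus $B\in\Sig_{\omega_1}$.
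\end{proof}

\section{Creature forcing and length two}

In this section we assume CH. Define integers recursively by
\[
\ell_n=\prod_{k<n}\theta_k(k),\qquad b_n=(4\ell_n)^{\ell_n},\qquad
\theta_n(0)=b_n,\qquad\theta_n(j+1)=b_n^{2\theta_n(j)} .
\]
Then $b_n$ is at least each of $4$, $2^{\ell_n}$, $\ell_n^{\ell_n}$ and $\sum_{k\le n}\ell_k$. Writing $\theta=\theta_n(j)$, we also have
\begin{equation}\label{e:growth}
\theta_n(j+1)\ge\max\{3^{b_n}(\theta+1),\ \theta2^\theta,\ \theta^2,\ b_n^\theta+\theta\}.
\end{equation}

An \emph{$n$-norm} is a monotone function $\nu$ from the nonempty finite subsets of $V_\omega$ to $\mathbb Z$ with the following property: whenever $a$ is partitioned into at most $b_n$ pieces, some piece has norm at least $\nu(a)-1$.

For a set $D$ of functions on a set $S$ of ordinals, $v\in D$ and $\xi\in S$, write
\[
D(v,\xi)=\{v'(\xi):v'\in D,\ v'\res\xi=v\res\xi\}.
\]

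\begin{definition}
Let $S\subseteq\omega_2$ be countable. An \emph{$n$-creature on $S$} is a triple $c=(C,u,\langle\nu_\xi:\xi\in u\rangle)$ such that
\begin{enumerate}[label=\alph*)]
\item $u\subseteq S$ is finite and nonempty, and each $\nu_\xi$ is an $n$-norm;
\item $C$ is a nonempty set of functions from $S$ to $V_\omega$, with $|C|\le\theta_n(n)$;
\item $|C(v,\xi)|=1$ for all $v\in C$ and $\xi\in S\setminus u$.
\end{enumerate}
Its \emph{weight} is
\[
\|c\|=\max_{\emptyset\ne D\subseteq C}\ \min\{\nu_\xi(D(v,\xi)):v\in D,\ \xi\in u\},
\]
and a set $D$ attaining the maximum is a \emph{witness}. Let $\nor(c)$ be the largest $j\le n$ such that
\[
\|c\|\ge\theta_n(j)\quad\text{and}\quad|C|\le\theta_n(n-j),
\]
and let $\nor(c)=-1$ if there is none.

For an $n$-creature $c'$ on $S'\supseteq S$, write $c'\preceq c$ if $\{v\res S:v\in C'\}\subseteq C$, $u'\supseteq u$, and $\nu'_\xi\le\nu_\xi$ for $\xi\in u$.
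\end{definition}

A \emph{constant extension} of $c$ enlarges $S$ and gives all members of $C$ the same values at the new coordinates. It changes neither the weight nor $|C|$. To \emph{shrink} a creature is to replace $C$ by a nonempty subset. If $\|c\|\ge2$, let $\half(c)$ be obtained by subtracting $\lfloor\|c\|/2\rfloor$ from every $\nu_\xi$.

\begin{lemma}\label{l:creature}
Let $c$ be an $n$-creature.
\begin{enumerate}
\item (Bigness.) For every coloring of $C$ with at most $b_n$ colors, $c$ can be shrunk to a homogeneous creature of weight at least $\|c\|-1$.
\item (Halving.) Suppose $\|c\|\geq2$. Then $\|\half(c)\|\ge\|c\|/3$. If $c'\preceq\half(c)$ and $\|c'\|\ge0$, there is $c''\preceq c$ with $C''\subseteq C'$, $|C''|\le|C|$ and $\|c''\|\ge\|c\|/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start with a witness and go through $u$ in decreasing order. When $\xi$ is reached, the color of $v$ depends only on $v\res(\xi+1)$. For each initial segment $v\res\xi$, keep a set of values at $\xi$ of a single color, losing at most $1$ in norm.

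The first assertion of (2) is clear. For the second, take a witness for $c'$. Going through $u'\setminus u$ in increasing order, keep just one value above each initial segment. Let $C''$ be the result, equipped with $u$ and the norms of $c$. Its sets of values at $\xi\in u$ have $\nu_\xi$-norm at least $\lfloor\|c\|/2\rfloor\geq\|c\|/3$. Distinct members of $C''$ differ on $u$, so $|C''|\le|C|$.
\end{proof}

\begin{definition}
A condition of $\bP$, other than the trivial one, is a sequence $p=\langle c^p_n:n<\omega\rangle$ of $n$-creatures on a common set $S^p$ such that $\nor(c_n^p)\to\infty$. We put $q\le p$ if
\begin{itemize}
\item $S^q\supseteq S^p$, and $\{v\res S^p:v\in C_n^q\}\subseteq C_n^p$ for all $n$;
\item $c_n^q\preceq c_n^p$ for all but finitely many $n$.
\end{itemize}
Write $[p]=\prod_nC^p_n$ and $\poss(p,m)=\prod_{n<m}C_n^p$. For $t\in\poss(p,m)$, obtain $p\wedge t$ by shrinking $C^p_n$ to $\{t(n)\}$ for all $n<m$.
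\end{definition}

We have $|\poss(p,m)|\le\ell_m$. Since we may take constant extensions and shrink finitely many levels to singletons, the generic filter determines functions $g_\xi:\omega\to V_\omega$ for $\xi<\omega_2$. Write $g\res S$ for the sequence whose $n$-th term is $\langle g_\xi(n):\xi\in S\rangle$. Then $p\forces g\res S^p\in[p]$. We use the same levelwise notation for restrictions of elements of $[p]$.

\subsection{Regularity}

A condition $p$ \emph{essentially decides} a name if, for some $m$, every $p\wedge t$ with $t\in\poss(p,m)$ decides it. This property passes to stronger conditions.

\begin{lemma}\label{l:homog}
Let $n\le m$, and for $i<m$ let $\varphi_i$ be a function on $\poss(p,m)$ with at most $\theta_i(i)$ values. We can shrink the creatures at levels in $[n,m)$, lowering each weight by at most $1$, so that $\varphi_i(t)$ depends only on the first $\max(n,i+1)$ terms of $t$.
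\end{lemma}

\begin{proof}
Treat the levels $k\in[n,m)$ in decreasing order. When $k$ is reached, the functions $\varphi_i$ with $i<k$ depend only on levels ${\le}k$. Color $v\in C_k^p$ by the table of their values at $t^\frown v$, for all $t\in\poss(p,k)$. There are at most $\ell_k^{\ell_k}\le b_k$ colors, so bigness applies.
\end{proof}

\begin{lemma}\label{l:decide}
Let $\dot\tau$ name an element of $V$, let $n\ge1$ and $j\geq0$, and suppose $\nor(c^p_k)\ge j+1$ for $k\ge n$. There is $q\le p$ essentially deciding $\dot\tau$ such that $c^q_k$ is a constant extension of $c^p_k$ for $k<n$, while $c^q_k\preceq c_k^p$ and $\nor(c_k^q)\ge j$ for $k\ge n$.
\end{lemma}

\begin{proof}
Call $r\le p'$ an \emph{$m$-reduction} of $p'$ if $c_k^r\preceq c_k^{p'}$ and $\|c_k^r\|\ge0$ for all $k\ge m$.

Starting from $p$, we construct a decreasing sequence in stages $m=n,n+1,\dots$. During stage $m$ the levels below $m$ undergo only constant extensions, so we may identify the possibilities of length $m$ throughout the stage. We treat them one at a time.

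Let $p'$ be the current condition and $t$ the current possibility. Obtain $\bar p$ by halving $p'$ at all levels ${\ge}m$. If no $m$-reduction of $\bar p\wedge t$ essentially decides $\dot\tau$, the next condition is $\bar p$. Otherwise choose such a reduction $r$, with singletons below $m$, and choose $k_0\ge m$ with $\nor(c_k^r)\ge m+j+1$ for $k\ge k_0$. The next condition $p''$ is defined on $S^r$ as follows:
\begin{itemize}
\item for $k<m$, extend $c_k^{p'}$ constantly by the values of $r$;
\item for $m\le k<k_0$, apply Lemma~\ref{l:creature}(2) to $c_k^{p'}$ and $c_k^r$;
\item for $k\ge k_0$, use $c_k^r$.
\end{itemize}
Then $p''\wedge t\le r$, so $p''\wedge t$ essentially decides $\dot\tau$.

Apart from constant extensions, level $k$ is changed at most $\sum_{m\le k}\ell_m\le b_k$ times. A change at stage $m$ either produces a creature with $\nor\ge m+j+1$, or divides the weight by at most $3$ without increasing the size. By \eqref{e:growth} we obtain the following estimate. If level $k$ has $\nor\ge i+1$ at the start of stage $m_0$, where $0\leq i\le m_0+j$, then from that time on it has weight at least $\theta_k(i)+1$ and $\nor\ge i$.

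In particular, all the halvings are defined. The estimate also shows that the levelwise limit $p^*$, on the union of the supports, is a condition, with weights at least $\theta_k(j)+1$ and $\nor\geq j$ at levels $k\geq n$. At every level, the creature of $p^*$ is $\preceq$ the corresponding creature of every condition in the construction. Consequently, for $m\ge n$ and $t\in\poss(p^*,m)$,
\begin{equation}\label{e:star}
\text{if an $m$-reduction of $p^*\wedge t$ essentially decides $\dot\tau$, then so does $p^*\wedge t$.}
\end{equation}
Indeed, such a reduction shows that the second alternative was taken when $t$ was treated.

Call $t$ \emph{good} if $p^*\wedge t$ essentially decides $\dot\tau$. Extensions of good possibilities are good. For each $m\ge n$, use Lemma~\ref{l:homog} to shrink $p^*$ to $q_m$ so that goodness of $t\in\poss(q_m,m)$ depends only on its first $n$ terms. A subsequence of the $q_m$ stabilizes at each level, and its limit $q_\infty$ is a condition because weights drop by at most $1$.

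For each $t_0\in\poss(p^*,n)$, choose an extension of $q_\infty\wedge t_0$ deciding $\dot\tau$. After shrinking finitely many of its levels to singletons, it is an $m'$-reduction of $p^*\wedge t$ for some $m'\geq n$ and some $t\in\poss(q_\infty,m')$ extending $t_0$. By \eqref{e:star}, this $t$ is good. Choose $m$ so large that $q_m$ agrees with $q_\infty$ on the levels of these finitely many good possibilities, and $m$ exceeds their lengths. Then every member of $\poss(q_m,m)$ is good, and $q=q_m$ works.
\end{proof}

\begin{corollary}\label{c:read}
\begin{enumerate}
\item Given countably many names for elements of $V$, the conditions essentially deciding all of them are dense. In particular, $\bP$ preserves $\omega_1$.
\item Suppose $\dot x(i)$ is forced to lie in a given ground model set of size at most $\theta_i(i)$, for each $i<\omega$. Then densely many $r$ have the property that $r\wedge t$ decides $\dot x(i)$ for all $i$ and all $t\in\poss(r,i+1)$.
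\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{l:decide} successively, with $j=i$ and a sufficiently large $n=n_i>n_{i-1}$ at step $i$. The levelwise limit has $\nor\ge i$ at levels in $[n_i,n_{i+1})$ and extends every condition of the sequence. It allows only finitely many values for each name.

For (2), start with a condition essentially deciding every $\dot x(i)$. For each $m$, apply Lemma~\ref{l:homog} at a sufficiently high level to shrink this condition, losing at most $1$ in each weight, so that the conclusion holds for $i<m$. Take the limit of a subsequence that stabilizes at every level. The value of each $\dot x(i)$ was determined by finitely many levels from the outset, so the limit is as required.
\end{proof}

By (1), for every name $\dot y$ for a real there are densely many $p$ with a continuous function $f:[p]\to\Can$ in $V$ such that $p\forces\dot y=f(g\res S^p)$. We say that $p$ \emph{reads} $\dot y$.

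\begin{lemma}\label{l:cc}
$\bP$ has the $\omega_2$-c.c.\ and forces $2^{\aleph_0}=\aleph_2$.
\end{lemma}

\begin{proof}
By CH and the $\Delta$-system lemma, among any $\omega_2$ conditions there are two, $p$ and $q$, which are isomorphic via the order isomorphism of their supports and satisfy $R<S^p\setminus R<S^q\setminus R$, where $R=S^p\cap S^q$. At level $n$ take a witness $D$ for $c^p_n$ and its copy $D'$ for $c^q_n$. Use the set
\[
\{v\cup v':v\in D,\ v'\in D',\ v\res R=v'\res R\},
\]
with $u_n^p\cup u_n^q$ and the given norms. The weight is at least $\|c_n^p\|$ and the size is at most $|D|^2$, so $\nor$ drops by at most $1$. At the finitely many levels with $\nor(c_n^p)<1$, keep a single element. This gives a common extension.

Continuous reading and CH now give $2^{\aleph_0}\le\aleph_2$. Conversely, let $p$ be given and let $\beta$ be above $S^p$. For large $n$, put $j_n=\min(\nor(c_n^p),\lfloor n/3\rfloor)$. Add the coordinate $\beta$ to $u_n^p$, with $b_n^{\theta_n(j_n)}$ possible values above every member of $C_n^p$, and with norm $\nu_\beta(a)=\lfloor\log_{b_n}|a|\rfloor$. At the other levels take a constant extension. By \eqref{e:growth}, the result is a condition.

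In any further extension, witnesses at high levels offer at least two values at $\beta$ above each initial segment. So this condition forces $g_\beta\ne g_\xi$ for all $\xi<\beta$. By density, there are $\omega_2$ distinct functions $g_\beta$.
\end{proof}

\subsection{Covering by compact sets}

\begin{theorem}\label{t:cover}
$\bP$ forces that every intersection of $\omega_1$ open subsets of $\Can$ is a union of $\omega_1$ compact sets.
\end{theorem}

\begin{proof}
Let $\dot F_\zeta$, $\zeta<\omega_1$, be names for closed sets, and let $\dot Y$ name the complement of their union. For each $\zeta$, fix a maximal antichain of conditions reading the tree of $\dot F_\zeta$. By Lemma~\ref{l:cc}, the supports of all these conditions lie below some $\alpha<\omega_2$.

Suppose $p\forces\dot y\in\dot Y$ and $p$ reads $\dot y$ via $f$. We will find an extension of $p$ forcing that $\dot y$ belongs to a compact subset of $\dot Y$ taken from a fixed family of size $\omega_1$. Choose
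\[
\beta\in[\alpha,\alpha+\omega_1)\setminus S^p .
\]
Write $c_n^p=(C_n,u_n,\langle\nu_{\xi,n}\rangle)$. By shrinking, we may assume that each $C_n$ is a witness, and that for some $n_0$ the sets $C_n$ with $n<n_0$ are singletons, while $\nor(c_n^p)\ge1$ for $n\ge n_0$. For $n\geq n_0$ put
\[
j_n=\nor(c_n^p)-1,\qquad h_n=\theta_n(j_n).
\]

A \emph{box} at level $n\geq n_0$ is a nonempty set $s\subseteq C_n$ whose members all have the same restriction to $\beta$, and which satisfies
\[
\nu_{\xi,n}(s(v,\xi))\ge h_n\qquad(v\in s,\ \xi\in u_n\setminus\beta).
\]
We say that $s$ lies \emph{over} this common restriction. For $n<n_0$ the only box is $C_n$. Fixing enumerations of the $C_n$, we regard boxes as elements of $V_\omega$.

For $n\ge n_0$, define $\nu_{\beta,n}(\mathcal A)$ to be the largest $i\le h_n$ such that every coloring of $C_n$ with at most $b_n^{b_n^i}$ colors is constant on some box in $\mathcal A$. Let it be $-1$ if no $i\ge0$ has this property. This is an $n$-norm. Indeed, if $i\geq1$ and each of at most $b_n$ families fails the test for $i-1$, then the product of the witnessing colorings shows that their union fails the test for $i$.

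The family of all boxes over a given $v\res\beta$, where $v\in C_n$, has norm $h_n$. To see this, write a coloring with $b_n^{b_n^{h_n}}$ colors as $b_n^{h_n}$ colorings with $b_n$ colors each. Apply the proof of bigness to them successively, using only the coordinates above $\beta$. Since $\|c_n^p\|\ge b_n^{h_n}+h_n$ by \eqref{e:growth}, what remains is a homogeneous box.

Define $p^+$ on $S^p\cup\{\beta\}$ by
\[
C_n^{p^+}=\{v\cup\{(\beta,s)\}: s\text{ is a box at level $n$ and }v\in s\},
\]
adding $\beta$ to $u_n$ with the norm just defined (and an arbitrary norm for $n<n_0$). For $n\ge n_0$ the weight is at least $h_n$, and the size is at most $|C_n|2^{|C_n|}\le\theta_n(n-j_n)$. Thus $p^+$ is a condition and $p^+\le p$. It forces that $\dot y$ lies in the compact set
\[
\dot K=f\Bigl[\prod_n g_\beta(n)\Bigr].
\]

\begin{claim}
For every $\zeta<\omega_1$, $p^+\forces\dot K\cap\dot F_\zeta=\emptyset$.
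\end{claim}

\begin{proof}[Proof of the claim]
Otherwise, there are $r\le p^+$ and a name $\dot x$ such that
\[
r\forces\dot x\in\prod_ng_\beta(n)\ \text{ and }\ f(\dot x)\in\dot F_\zeta .
\]
We may assume that $r$ extends a member $e$ of the antichain chosen for $\zeta$. For $z\in[e]$, let $F(z)$ be the closed set read from $z$. By Corollary~\ref{c:read}(2), we may also assume that $\dot x(n)$ is decided by the levels ${\le}n$ of $r$.

Choose $n_1\ge n_0$ such that, for $n\ge n_1$, we have $c_n^r\preceq c_n^{p^+}$, $c_n^r\preceq c_n^e$ and $\nor(c_n^r)\ge1$. Shrink $r$ to witnesses at these levels and to singletons below $n_1$. Each $z\in[r]$ determines a value $x(z)\in[p]$ of $\dot x$, and
\begin{equation}\label{e:points}
x(z)(n)\in z(n)(\beta)\ \text{ for all }n,\qquad f(x(z))\in F(z\res S^e).
\end{equation}
These statements hold for every $z\in[r]$ because they are conjunctions of forced statements, each of which depends on finitely many levels.

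Fix $n\ge n_1$ and $w\in\{v\res\beta:v\in C_n^r\}$. Let
\[
\mathcal A(w)=\{v(\beta):v\in C_n^r,\ v\res\beta=w\}.
\]
This is a family of boxes over $w\res S^p$. Since norms only decrease under $\preceq$, we have $\nu_{\beta,n}(\mathcal A(w))\ge0$. For $t\in\poss(r,n)$, let $R(t,w)\subseteq C_n$ be the set of values of $\dot x(n)$ decided by the possibilities $t^\frown v$ with $v\in C_n^r$ and $v\res\beta=w$. By \eqref{e:points}, $R(t,w)$ meets every box in $\mathcal A(w)$.

Color each element of $C_n$ by the set of $t$ for which it lies in $R(t,w)$. This uses at most $2^{\ell_n}\le b_n$ colors, so some $s_w\in\mathcal A(w)$ is homogeneous. As $s_w$ meets every $R(t,w)$, we conclude that
\begin{equation}\label{e:box}
s_w\subseteq R(t,w)\qquad\text{for all }t\in\poss(r,n).
\end{equation}

Define $q$ on $(S^r\cap\beta)\cup S^p$ as follows. For $n\ge n_1$, let
\[
C_n^q=\{w\cup v: w\text{ is as above and }v\in s_w\},\qquad
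u_n^q=(u_n^r\cap\beta)\cup(u_n\setminus\beta),
\]
with the norms of $r$ below $\beta$ and those of $p$ above $\beta$. The weight is at least $\min(\|c_n^r\|,h_n)$ and the size is at most $|C_n^r||C_n|$. Hence
\[
\nor(c_n^q)\ge\min(\nor(c_n^r),\nor(c_n^p))-1 .
\]
For $n<n_1$, use the single function formed from the part of $r$ below $\beta$ and the decided value of $\dot x(n)$. Then $q$ is a condition and $q\le p$. Since $S^e\subseteq\beta$, we also have $q\le e$.

Given $z'\in[q]$, use \eqref{e:box} to choose $z\in[r]$, level by level, so that
\[
z\res\beta=z'\res\beta\quad\text{and}\quad x(z)=z'\res S^p .
\]
By \eqref{e:points}, $f(z'\res S^p)\in F(z'\res S^e)$. This closed condition holds throughout $[q]$, so $q\forces\dot y\in\dot F_\zeta$. That contradicts $q\le p$.
\end{proof}

Thus $p^+\forces\dot y\in\dot K\subseteq\dot Y$. Via the fixed enumerations, $f$ is a ground model continuous function on a countable product of finite sets of integers. By CH there are only $\omega_1$ such functions. The set $\dot K$ is determined by this function and by $g_\beta$, where $\beta\in[\alpha,\alpha+\omega_1)$. Hence, in the extension, all the sets obtained in this way belong to one family of $\omega_1$ compact sets, independent of $p$ and $\dot y$. By density, the members of this family that are contained in $Y$ cover $Y$.
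\end{proof}

\begin{corollary}\label{c:two}
$\bP$ preserves cardinals and forces that $2^{\aleph_0}=\aleph_2$, that every $\omega_1$-Borel subset of $\Can$ is a union of $\omega_1$ compact sets, and that $\ord_{\omega_1}(\Can)=2$.
\end{corollary}

\begin{proof}
Cardinal preservation and the size of the continuum follow from Corollary~\ref{c:read} and Lemma~\ref{l:cc}. Theorem~\ref{t:cover} gives $\Pii_2\subseteq\Sig_2$, and taking complements gives equality. Hence $\Sig_2$ contains every $\omega_1$-Borel set.
\end{proof}

Theorem~\ref{t:big} and Corollary~\ref{c:two} together prove both results announced in the introduction.

\end{document}
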